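# A short proof of the existence of $H^1$ martingale solutions for stochastic third-grade fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Nouira, Cipriano and Tahraoui on the existence of martingale solutions to the stochastic third-grade fluid equations, with no-slip boundary conditions and $H^1$ data, in dimensions two and three. One finite-dimensional Itô formula gives both the a priori bounds and the strong convergence of a subsequence of Galerkin approximations. No energy identity for the limit and no Minty argument are needed. The proof also removes the restriction $3\alpha_1^2+4(\alpha_1+\alpha_2)^2\le 24\mu\beta$ on the material constants.

## 1. The theorem

Let $D\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain with $C^{1,1}$ boundary, and let $T>0$. Write $(\nabla u)_{ij}=\partial_ju_i$ and $A=A(u)=\nabla u+(\nabla u)^T$, and set
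$$S(u)=\mu\nabla u+\alpha_1\big((\nabla u)^TA+A\nabla u\big)+\alpha_2A^2+\beta|A|^2A .$$
The equations are $\operatorname{div}u=0$, $u|_{\partial D}=0$, and
$$
\begin{aligned}
d(u-\alpha_1\Delta u)={}&\big[-\nabla\pi-(u\cdot\nabla)u+\alpha_1\operatorname{div}((u\cdot\nabla)A)+\operatorname{div}S(u)+\Phi(t,u)\big]dt\\
&+\sum_{k\ge1}\sigma^k(t,u)\,dW^k .
\end{aligned}
$$
The $W^k$ are independent Brownian motions, the coordinates of a cylindrical Wiener process.

We write $(\cdot,\cdot)$ for the $L^2(D)$ inner product and $\|\cdot\|_r$ for the $L^r(D)$ norm. Let $\mathcal V$ be the space of smooth, compactly supported, divergence-free fields. Let $H$ and $V$ be its closures in $L^2$ and $H^1_0$. We equip $V$ with
$$(u,v)_V=(u,v)+\alpha_1(\nabla u,\nabla v).$$

The maps $\Phi,\sigma^k:[0,T]\times V\to L^2(D)^d$ are measurable in $t$. For almost every $t$ and all $u,v\in V$ they satisfy
$$
\begin{aligned}
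\|\Phi(t,u)\|_2^2+\sum_k\|\sigma^k(t,u)\|_2^2&\le C(1+\|u\|_V^2),\\
\|\Phi(t,u)-\Phi(t,v)\|_2^2+\sum_k\|\sigma^k(t,u)-\sigma^k(t,v)\|_2^2&\le C\|u-v\|_V^2 .
\end{aligned}\tag{1}
$$
For $u\in V\cap W^{1,4}$ and $\varphi\in V\cap H^2$, the weak form of the drift is
$$F(t,u,\varphi)=(\Phi(t,u),\varphi)-Q(u,\varphi)-B(u,\varphi),$$
where
$$Q(u,\varphi)=\int_DS(u):\nabla\varphi,\qquad
B(u,\varphi)=\int_D(u\cdot\nabla)u\cdot\varphi-\frac{\alpha_1}{2}\int_DA(u):(u\cdot\nabla)A(\varphi).$$
The form $Q(u,\varphi)$ also makes sense for $\varphi\in W^{1,4}$.

**Theorem.** *Let $\alpha_1,\beta>0$, $\mu\ge0$, $\alpha_2\in\mathbb R$ and $2<p<\infty$. Assume (1), and let $U_0$ be a $V$-valued random variable with $\mathbb E\|U_0\|_V^p<\infty$.*

*There are a complete probability space with a filtration $(\mathcal F_t)$ satisfying the usual conditions, independent $(\mathcal F_t)$-Brownian motions $W^k$, and a predictable $V$-valued process $u$ with paths in $C([0,T];H)$, with the following properties. The law of $u(0)$ is that of $U_0$,*
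$$\mathbb E\sup_{t\le T}\|u(t)\|_V^p+\mathbb E\int_0^T\|u\|_{W^{1,4}}^4\,dt<\infty,$$
*and almost surely, for all $t\in[0,T]$ and all $\varphi\in V\cap H^2$,*
$$(u(t),\varphi)_V=(u(0),\varphi)_V+\int_0^tF(s,u,\varphi)\,ds+\sum_k\int_0^t(\sigma^k(s,u),\varphi)\,dW^k.\tag{2}$$

### Earlier work

Paicu [P] constructed deterministic $H^1$ solutions in the whole space by a monotonicity method. Busuioc, Iftimie and Paicu [BIP] adapted it to steady flows in bounded domains. Stochastic solutions with $H^2$ data and slip conditions were obtained in [AC, CDG].

The best previous result for the present problem, and the only proof I know of, is Theorem 3.1 of Nouira, Cipriano and Tahraoui [NCT]. It asserts the conclusion above, for $\varphi\in\mathcal V$, under three further assumptions:

- $D$ is simply connected;
- the Lipschitz bound in (1) holds with the smaller quantity $\|u-v\|_2^2$ on the right;
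- $3\alpha_1^2+4(\alpha_1+\alpha_2)^2\le24\mu\beta$.

In [NCT], $\alpha_1>0$ is part of the definition of the inner product on $V$, so the last condition forces $\beta>0$. The theorem above therefore contains theirs. Their separate results on long-time stability are not considered here.

General variational theorems such as [RSZ] do not apply directly. They require the drift to act on the coercivity space, here $V\cap W^{1,4}$, whereas $B$ needs two derivatives of the test function.

### What is new

The proof in [NCT] takes a weak limit of the stresses and identifies it by Minty's method. This requires an energy identity for the limit process. That identity is obtained there by analogy with the finite-dimensional computation, although $B(u,u)$ is not defined for a general $u\in V\cap W^{1,4}$.

We instead estimate the high-frequency energy of the Galerkin solutions, measured with the Stokes resolvent, and deduce strong convergence. The transport term is treated in full in Lemma 2. The resulting simplifications are as follows.

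| Step | In [NCT] | Here |
|---|---|---|
| Moment bounds | Truncated system and two moment lemmas | One estimate |
| Tightness | Very weak Stokes solutions, fractional Sobolev spaces, Simon's compactness theorem | Scalar coordinates and Kolmogorov's criterion |
| Change of probability space | A modified Skorokhod theorem | The classical theorem |
| Monotonicity | Quoted from [BIP], with restricted constants | Young's inequality, with no relation between the constants |
| Nonlinear limit | Energy identity for the limit and Minty's method | Strong convergence by Gronwall's lemma |

Besides textbook analysis and probability, we quote only Korn's inequality and the classical $L^r$ resolvent estimate for the linear Stokes system. The latter takes the place of the $L^2$-based Stokes results used in [NCT].

Several ideas are borrowed. Exploiting monotonicity of the third-grade stress comes from [P, BIP]. Allowing a defect in monotonicity and absorbing it by Gronwall's lemma is standard in variational SPDE theory [LR]. Resolvent smoothing is classical for the Navier–Stokes equations [S]. Lemma 2 is a commutator estimate in the spirit of DiPerna–Lions [DL] and of the semigroup version of Ambrosio–Trevisan [AT]. Step 4 uses the method of Brzeźniak and Ondreját for identifying a stochastic integral; see [HS].

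## 2. Linear preliminaries

Constants $c,C>0$ never depend on the parameters $n$ and $\varepsilon$ below.

**Korn's inequality.** For $u\in W_0^{1,4}(D)^d$ one has $\|\nabla u\|_4\le C\|A(u)\|_4$.

**Stokes resolvent estimate** ([G]; see [FS] for $C^{1,1}$ domains). Let $1<r<\infty$, $0<\varepsilon\le1$ and $f\in L^r(D)^d$. The problem
$$v-\varepsilon^2\Delta v+\nabla\pi=f,\qquad\operatorname{div}v=0,\qquad v|_{\partial D}=0$$
has a unique solution $(v,\nabla\pi)\in W^{2,r}\times L^r$, and
$$\|v\|_r+\varepsilon\|\nabla v\|_r+\varepsilon^2\|\nabla^2v\|_r+\|\nabla\pi\|_r\le C_r\|f\|_r.\tag{3}$$
We write $v=K_\varepsilon f$.

Let $(e_j)\subset V$ be an orthonormal basis of $H$ consisting of Stokes eigenfunctions. Thus $(\nabla e_j,\nabla\varphi)=\lambda_j(e_j,\varphi)$ for $\varphi\in V$, and $0<\lambda_j\uparrow\infty$. Put $P_nf=\sum_{j\le n}(f,e_j)e_j$. Testing the resolvent problem with $e_j$ gives
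$$K_\varepsilon f=\sum_j\frac{(f,e_j)}{1+\varepsilon^2\lambda_j}\,e_j\qquad(f\in L^2).$$
In particular, $K_\varepsilon$ is symmetric on $L^2$, and $e_j=(1+\lambda_j)K_1e_j\in W^{2,4}$. For $\varphi\in V\cap H^2$ we have $P_n\varphi=K_1P_n(\varphi-\Delta\varphi)$, so (3) shows that $P_n\varphi\to\varphi$ in $H^2$.

Let $X$ be the closure of $\operatorname{span}\{e_j\}$ in $W_0^{1,4}$, with norm $\|u\|_X=\|\nabla u\|_4$. Since $H^2\subset W^{1,4}$, we have $V\cap H^2\subset X\subset V$. Hölder's inequality and (1) give, for $u,v\in X$,
$$
\begin{aligned}
\|S(u)\|_{4/3}&\le C(1+\|u\|_X^3),\\
|F(t,u,\varphi)|&\le C(1+\|u\|_X^3)\|\varphi\|_{H^2},\\
|F(t,u,\varphi)-F(t,v,\varphi)|&\le C(1+\|u\|_X^2+\|v\|_X^2)\|u-v\|_X\|\varphi\|_{H^2}.
\end{aligned}\tag{4}
$$

## 3. Two deterministic lemmas

**Lemma 1.** *For $u,v\in X$ and $w=u-v$,*
$$Q(u,w)-Q(v,w)\ge c\|w\|_X^4-C\|w\|_V^2 .$$

*Proof.* Put $a=A(u)$, $b=A(v)$, $h=a-b$ and $m=(|a|^2+|b|^2)^{1/2}$. The nonlinear terms of $S$ are symmetric matrices, so pairing them with $\nabla w$ is the same as pairing them with $h/2$. For the cubic term,
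$$(|a|^2a-|b|^2b):h=\tfrac12m^2|h|^2+\tfrac12(|a|^2-|b|^2)^2 .$$
The difference of the quadratic terms is
$$\alpha_1\big((\nabla u)^Th+h\nabla u\big)+\alpha_1\big((\nabla w)^Tb+b\nabla w\big)+\alpha_2(ah+hb).$$
Since $((\nabla u)^Th+h\nabla u):h=a:h^2$ and $|h|\le2|\nabla w|$, its product with $h$ is at most $Cm|h||\nabla w|$ in absolute value. Young's inequality and $|h|^2\le2m^2$ now give
$$(S(u)-S(v)):\nabla w\ \ge\ \tfrac\beta4m^2|h|^2-Cm|h||\nabla w|\ \ge\ \tfrac\beta{16}|h|^4-C|\nabla w|^2 .$$
Integrate and apply Korn's inequality. ∎

**Lemma 2.** *For $u\in X$ and $0<\varepsilon\le1$,*
$$\|u-K_\varepsilon u\|_X\le C\|u\|_X,\qquad|B(u,K_\varepsilon u)|\le C\|u\|_X^3 .$$
*Both left-hand sides tend to zero as $\varepsilon\to0$.*

*Proof.* Put $v=K_\varepsilon u$ and write the resolvent equation as
$$u=v-\varepsilon^2\Delta v+\varepsilon^2\nabla q.\tag{5}$$
Define a seminorm on $X$ by
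$$\delta_\varepsilon(u)=\|u-v\|_X+\varepsilon\|\nabla^2v\|_4+\varepsilon\|\nabla q\|_4 .$$

*(a) We show that $\delta_\varepsilon(u)\le C\|u\|_X$ and $\delta_\varepsilon(u)\to0$.*

For $f\in L^2$, test the equation for $K_\varepsilon f$ with $u$. The symmetry of $K_\varepsilon$ and (3) give
$$(u-v,f)=\varepsilon^2(\nabla u,\nabla K_\varepsilon f)\le C\varepsilon\|u\|_X\|f\|_{4/3}.$$
Hence $\|u-v\|_4\le C\varepsilon\|u\|_X$. Next apply (3), with parameter $1$ and $r=4$, to
$$v-\Delta v+\nabla q=v+\varepsilon^{-2}(u-v).$$
This yields $\|\nabla^2v\|_4+\|\nabla q\|_4\le C\varepsilon^{-1}\|u\|_X$. Since $u-v$ vanishes on $\partial D$, integration by parts and these two bounds give
$$
\begin{aligned}
\|v\|_X^4&=\int_D|\nabla v|^2\nabla v:\nabla u+\int_D\operatorname{div}(|\nabla v|^2\nabla v)\cdot(u-v)\\
&\le\|v\|_X^3\|u\|_X+C\|v\|_X^2\|u\|_X^2 .
\end{aligned}
$$
Thus $\|v\|_X\le C\|u\|_X$, and so $\delta_\varepsilon(u)\le C\|u\|_X$.

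For $u=e_j$ we have $(v,\nabla q)=(1+\varepsilon^2\lambda_j)^{-1}(e_j,\Delta e_j+\lambda_je_j)$, so $\delta_\varepsilon(e_j)\to0$. By density and the uniform bound, $\delta_\varepsilon(u)\to0$ for every $u\in X$.

*(b) We estimate the transport term.*

Taking the divergence of (5) shows that $q$ is harmonic. Interior regularity for the Laplacian then gives $v\in H^3_{\rm loc}(D)$. With $a=A(v)$, equation (5) implies
$$A(u)=a-\varepsilon^2\Delta a+2\varepsilon^2\nabla^2q .$$
Let $z\in\mathcal V$. Integrating by parts, and summing over repeated indices, we find
$$
\begin{aligned}
\int_Da:(z\cdot\nabla)a&=0,\\
-\int_D\Delta a:(z\cdot\nabla)a&=\int_D\partial_kz_l\;\partial_ka:\partial_la,\\
\int_D\nabla^2q:(z\cdot\nabla)a&=2\int_D\partial_i\partial_jq\;z_l\,\partial_l\partial_jv_i
=-2\int_D\partial_jq\;\partial_iz_l\;\partial_l\partial_jv_i .
\end{aligned}
$$
The first two lines use $\int z\cdot\nabla|a|^2=\int z\cdot\nabla|\nabla a|^2=0$. The third uses $\operatorname{div}v=0$. By Hölder's inequality,
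$$\Big|\int_DA(u):(z\cdot\nabla)A(v)\Big|\le C\|\nabla z\|_2\,\delta_\varepsilon(u)^2 .$$
Both sides are continuous in $z\in V$, because $A(u)$ and $\nabla A(v)$ belong to $L^4$. We may therefore take $z=u$.

Finally, $\int(u\cdot\nabla)u\cdot v=\int(u\cdot\nabla)u\cdot(v-u)$. Consequently
$$|B(u,v)|\le C\|u\|_X^2\,\delta_\varepsilon(u)+C\|u\|_X\,\delta_\varepsilon(u)^2,$$
and (a) completes the proof. ∎

## 4. Proof of the theorem

Write $\Omega_T=\Omega\times(0,T)$.

### Step 1. One Itô formula, used twice

Take independent Brownian motions $W^k$, independent of $U_0$. Let $u_n$ be the $P_nH$-valued process with $u_n(0)=P_nU_0$ that satisfies (2) for $\varphi=e_1,\dots,e_n$. By (1) and (4), this is a finite-dimensional stochastic differential equation with locally Lipschitz coefficients. It has a solution up to a possible explosion time.

Let $R$ be a diagonal operator, $Re_j=r_je_j$, with $0\le r_j\le1$. Since
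$$(Ru_n,u_n)_V=\sum_{j\le n}\frac{r_j}{1+\alpha_1\lambda_j}(u_n,e_j)_V^2,$$
Itô's formula gives
$$
\begin{aligned}
d(Ru_n,u_n)_V={}&2F(t,u_n,Ru_n)\,dt+2\sum_k(\sigma^k(t,u_n),Ru_n)\,dW^k\\
&+\sum_{j\le n}\frac{r_j}{1+\alpha_1\lambda_j}\sum_k(\sigma^k(t,u_n),e_j)^2\,dt .
\end{aligned}\tag{6}
$$
Integration by parts gives $B(u_n,u_n)=0$, since $u_n\in V\cap W^{2,4}$.

**The total energy: $R=I$.** Put $Z=1+\|u_n\|_V^2$. In (6), the force term and the Itô correction are at most $CZ$, and the quadratic variation has density at most $CZ^2$. Apply Lemma 1 with $v=0$, and then the scalar Itô formula to $Y=Z^{p/2}$. We obtain
$$dY+cZ^{p/2-1}\|u_n\|_X^4\,dt\le CY\,dt+dN,\qquad d\langle N\rangle\le CY^2\,dt,$$
where $N$ is a continuous local martingale starting at zero.

Let $\tau_L=\inf\{t:Y(t)\ge L\}\wedge T$. The Burkholder–Davis–Gundy (BDG) and Young inequalities give
$$\mathbb E\sup_{s\le t\wedge\tau_L}|N(s)|\le\tfrac14\,\mathbb E\sup_{s\le t\wedge\tau_L}Y(s)+C\,\mathbb E\int_0^{t\wedge\tau_L}Y\,ds .$$
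Absorb the first term, apply Gronwall's lemma, and let $L\to\infty$. This excludes explosion and yields
$$\mathbb E\sup_{t\le T}\|u_n(t)\|_V^p+\mathbb E\int_0^T\big(\|u_n\|_X^4+\|u_n\|_V^{p+2}\big)\,dt\le C.\tag{7}$$
Here we used that $Z^{p/2-1}\|u_n\|_X^4$ controls both terms under the integral.

**The high-frequency energy: $R=I-K_\varepsilon$.** Now $r_j=\varepsilon^2\lambda_j/(1+\varepsilon^2\lambda_j)$, so $r_j^2\le r_j\le\varepsilon^2\lambda_j$. It follows that
$$\|Ru_n\|_2\le\varepsilon\|\nabla u_n\|_2,\qquad\frac{r_j}{1+\alpha_1\lambda_j}\le\frac{\varepsilon^2}{\alpha_1}.$$
Thus the force term and the Itô correction in (6) are at most $C\varepsilon Z$. The stochastic integral has mean zero, by BDG and (7). Also,
$$-B(u_n,Ru_n)=B(u_n,K_\varepsilon u_n),\qquad(RP_nU_0,P_nU_0)_V\le(RU_0,U_0)_V .$$
Taking expectations in (6), we obtain, for every $t\in[0,T]$,
$$
\begin{aligned}
\mathbb E\big(u_n(t)-K_\varepsilon u_n(t),u_n(t)\big)_V&+2\,\mathbb E\int_0^tQ(u_n,u_n-K_\varepsilon u_n)\,ds\\
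&\le2\,\mathbb E\int_0^tB(u_n,K_\varepsilon u_n)\,ds+\eta(\varepsilon).
\end{aligned}\tag{8}
$$
Here $\eta(\varepsilon)=\mathbb E(U_0-K_\varepsilon U_0,U_0)_V+C\varepsilon$. It is independent of $n$ and tends to zero as $\varepsilon\to0$, by dominated convergence.

### Step 2. Compactness of the coordinates

Fix $j$. For $n\ge j$, the process $(u_n,e_j)_V$ is the sum of $(U_0,e_j)_V$, a drift, and a martingale $M_n$.

By (4) and (7), the time derivative of the drift is bounded in $L^{4/3}(\Omega_T)$. Hence the drift has bounded expected $C^{1/4}([0,T])$ norm. By BDG, (1) and (7),
$$\mathbb E|M_n(t)-M_n(s)|^p\le C|t-s|^{p/2}.\tag{9}$$
Since $p>2$, the Arzelà–Ascoli theorem and Kolmogorov's criterion show that each coordinate of $u_n$ is tight in $C([0,T])$. Therefore the laws of
$$\big(((u_n,e_j))_{j\ge1},\,(W^k)_{k\ge1}\big)$$
are tight on the Polish space $C([0,T])^{\mathbb N}\times C([0,T])^{\mathbb N}$.

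By the theorems of Prokhorov and Skorokhod, a subsequence has copies $(u_n,W_n)$ on a complete probability space such that, almost surely,
$$(u_n,e_j)\to x_j,\qquad W_n^k\to W^k\qquad\text{uniformly on }[0,T],\text{ for all }j,k .$$
We work on this space from now on. Inequalities (7) and (8) still hold, since they involve only the law of the finite-dimensional process $u_n$.

By Fatou's lemma, $u=\sum_jx_je_j$ satisfies
$$\mathbb E\sup_{t\le T}\|u(t)\|_V^p+\mathbb E\int_0^T\|u\|_V^{p+2}\,dt<\infty .$$
We set $u=0$ on the exceptional null set. The coordinates of $u(0)$ and of $U_0$ have the same joint law, so $u(0)$ has the law of $U_0$.

The Sobolev interpolation inequality $\|z\|_4\le C\|z\|_2^{1/4}\|z\|_V^{3/4}$ implies
$$\|z-P_mz\|_4\le C\lambda_m^{-1/8}\|z\|_V\qquad(z\in V).\tag{10}$$
In particular, $P_mu\to u$ in $H$ uniformly in time, so $u$ has paths in $C([0,T];H)$.

Put $w_n=u_n-u$. For fixed $m$, we have $P_mw_n\to0$ almost surely, uniformly in time. Since $p+2>4$ and $p>2$, the moment bounds and Vitali's theorem give $P_mw_n\to0$ in $L^4(\Omega_T;V)$, and $P_mw_n(t)\to0$ in $L^2(\Omega;V)$ for each $t$. Estimate (10) controls the remaining modes uniformly in $n$. Hence
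$$w_n\to0\ \text{ in }L^4(\Omega_T;L^4),\qquad w_n(t)\to0\ \text{ in }L^2(\Omega;H).\tag{11}$$
By (7) and reflexivity, it follows that $u\in L^4(\Omega_T;X)$ and
$$w_n\rightharpoonup0\ \text{ in }L^4(\Omega_T;X),\qquad w_n(t)\rightharpoonup0\ \text{ in }L^2(\Omega;V).\tag{12}$$

### Step 3. Strong convergence

Fix $t$ and $\varepsilon$, and write $K=K_\varepsilon$. By (3) and (11),
$$Kw_n\to0\quad\text{in }L^4(\Omega_T;W^{2,4}).\tag{13}$$
We let $n\to\infty$ in each of the three terms of (8) that depend on $n$.

*The energy term.* The quadratic form
$$(Kz,z)_V=\sum_j\frac{1+\alpha_1\lambda_j}{1+\varepsilon^2\lambda_j}(z,e_j)^2$$
is bounded on $H$ and is at most $\|z\|_V^2$. By (11) and (12), with all processes evaluated at time $t$,
$$\mathbb E(u_n-Ku_n,u_n)_V=\mathbb E\|w_n\|_V^2+\mathbb E(u-Ku,u)_V+o(1)\ \ge\ \mathbb E\|w_n\|_V^2+o(1).$$

*The stress term.* Write
$$Q(u_n,u_n-Ku_n)=\big[Q(u_n,w_n)-Q(u,w_n)\big]+Q(u,w_n)-Q(u_n,Kw_n)+Q(u_n,u-Ku).$$
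Lemma 1 bounds the bracket from below. By (4) and (7), $S(u_n)$ is bounded in $L^{4/3}(\Omega_T\times D)$, and $S(u)$ belongs to the same space. After integration over $\Omega\times(0,t)$, the two middle terms therefore tend to zero, by (12) and (13). The last term contributes at most $C\|u-Ku\|_{L^4(\Omega_T;X)}$ in absolute value.

*The transport term.* The integrand of $B(u_n,Ku_n)$ is a sum of products of three factors: a component of $\nabla u_n$, a component of $u_n$, and a component of $Ku_n$ or $\nabla^2Ku_n$. In $L^4(\Omega_T\times D)$, the first factor converges weakly and the other two converge strongly, by (11)–(13). Thus
$$\mathbb E\int_0^tB(u_n,Ku_n)\,ds\to\mathbb E\int_0^tB(u,Ku)\,ds .$$

With $c$ as in Lemma 1, define the bounded measurable function
$$y(t)=\limsup_{n\to\infty}\Big(\mathbb E\|w_n(t)\|_V^2+2c\,\mathbb E\int_0^t\|w_n\|_X^4\,ds\Big).$$
Inserting these three facts in (8) and using the reverse Fatou lemma, we get
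$$y(t)\le C\int_0^ty(s)\,ds+C\|u-K_\varepsilon u\|_{L^4(\Omega_T;X)}+2\,\mathbb E\int_0^T|B(u,K_\varepsilon u)|\,ds+\eta(\varepsilon).$$
The last three terms tend to zero as $\varepsilon\to0$, by Lemma 2 and dominated convergence. Gronwall's lemma gives $y\equiv0$. In particular,
$$u_n\to u\quad\text{strongly in }L^4(\Omega_T;X).\tag{14}$$

### Step 4. The limit solves the equation

Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by $(u,W)$. The process $u$ is predictable in $V$, because it is the pointwise limit in $V$ of the continuous adapted processes $P_mu$.

Fix $j$ and set
$$M(t)=(u(t)-u(0),e_j)_V-\int_0^tF(s,u,e_j)\,ds,\qquad g^k(s)=(\sigma^k(s,u(s)),e_j).$$
For $n\ge j$, define $M_n$ and $g_n$ in the same way from $u_n$. By (4), (11) and (14), $M_n(t)\to M(t)$ in $L^1(\Omega)$. The $L^p$ bound (9) improves this to convergence in $L^2(\Omega)$. Also $W_n^k(t)\to W^k(t)$ in $L^2(\Omega)$, and $g_n\to g$ in $L^2(\Omega_T;\ell^2)$ by (1) and (14).

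Consider the continuous adapted processes
$$W^k,\qquad W^kW^l-\delta_{kl}t,\qquad M,\qquad M^2-\int_0^t|g|_{\ell^2}^2\,ds,\qquad MW^k-\int_0^tg^k\,ds .$$
Let $N$ be any one of them, and let $N_n$ be its counterpart built from $(u_n,W_n)$. The convergences just proved give $N_n(t)\to N(t)$ in $L^1(\Omega)$ for every $t$.

By the Galerkin equation and equality of laws,
$$\mathbb E\Big[(N_n(t)-N_n(s))\,h\big((u_n,W_n)|_{[0,s]}\big)\Big]=0$$
for $s\le t$ and every bounded continuous function $h$ of the coordinate paths on $[0,s]$. This identity passes to the limit. Hence $N$ is a martingale for the completed filtration of $(u,W)$ and, being continuous, also for $(\mathcal F_t)$.

By Lévy's characterisation, the $W^k$ are independent $(\mathcal F_t)$-Brownian motions. Moreover,
$$\langle M\rangle_t=\int_0^t|g|_{\ell^2}^2\,ds,\qquad\langle M,W^k\rangle_t=\int_0^tg^k\,ds .$$
For $J(t)=\sum_k\int_0^tg^k\,dW^k$ we therefore have $\langle M\rangle=\langle M,J\rangle=\langle J\rangle$. Thus $\langle M-J\rangle=0$, and $M=J$.

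Outside a single null set, this proves (2) for all $t$ and every $\varphi=e_j$. The stochastic term in (2) is the pairing of $\varphi$ with the continuous $L^2$-valued martingale $\sum_k\int_0^t\sigma^k(s,u)\,dW^k$. By this and (4), every term of (2) is pathwise continuous in $\varphi\in V\cap H^2$. Since $P_m\varphi\to\varphi$ in $H^2$, equation (2) holds for all such $\varphi$. ∎
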